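\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,stmaryrd,enumerate,parskip}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\twome}{2^{\omega}}
\newcommand{\zj}{\emptyset'}
\newcommand{\restr}{\upharpoonright}
\newcommand{\dbra}[1]{\llbracket #1\rrbracket}
\newcommand{\inv}{^{-1}}
\newcommand{\leqT}{\leq_T}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}

\title{One-way injections and permutations on the reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barmpalias and Zhang constructed a one-way function on the reals, in the sense of Levin, and asked whether such a function can be injective. We show that it can: there is a total computable measure-preserving one-way function which maps a $\Pi^0_2$ class of measure close to 1 bijectively onto the reals. The oracles that invert it are exactly the almost everywhere dominating ones, so it is as hard to invert as an injection can be. We also construct one-way permutations that distort measure arbitrarily little, prove that they cannot preserve it exactly, and show that the halting problem probabilistically inverts every one-way function.
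\end{abstract}

\section{Introduction}
Levin \cite{Levin} calls a partial computable map on the \emph{reals} (infinite binary sequences) \emph{one-way} if its domain has positive measure, it preserves randomness, and no probabilistic algorithm inverts it with positive probability. Barmpalias and Zhang \cite{BZ} proved that there is a total computable one-way surjection, whose inversion requires the halting problem $\zj$.

They also showed that a total one-way function cannot be injective, and asked whether a partial one can. The question recurs in \cite{BWZ,BZhash} and is Problem 1.5 of the 2026 list \cite{OP}. Two partial results are known:
\begin{itemize}
\item Barmpalias, Wang and Zhang \cite[\S4]{BWZ} built an injection that is one-way in the weaker sense of G\'acs \cite{Gacs}, which does not require randomness to be preserved.
\item By \cite[Theorem 5.3]{BZhash}, a one-way injection would be inverted by every \emph{LR-hard} (equivalently, almost everywhere dominating) oracle.
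\end{itemize}
We answer the question with a function that attains this bound. Here $\mu$ is the uniform measure, and an oracle \emph{inverts} a function if it does so probabilistically with positive probability.

\begin{main}\label{A}
For each $\eps>0$ there is a total computable measure-preserving one-way function which maps a $\Pi^0_2$ class $D$ with $\mu(D)>1-\eps$ bijectively onto $\twome$. Its restriction to $D$ is a one-way injection, and an oracle inverts this injection if and only if it is LR-hard.
\end{main}

The injections of most interest in complexity theory are the permutations. These also exist on the reals, and there is a sharp limit to how well they can behave.

\begin{main}\label{B}
For each $\eps>0$ there is a one-way permutation of a $\Pi^0_2$ class of measure $>1-\eps$ which distorts measure by a factor of at most $1+\eps$. No one-way function is injective on a class of measure 1, and none is a measure-preserving permutation of a class of positive measure.
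\end{main}

Finally we determine how hard an arbitrary one-way function can be. By \cite[\S2.3]{BWZ}, $\zj$ inverts the total ones and $\emptyset''$ inverts the partial ones, in both cases without random bits. With random bits, one jump is enough.

\begin{main}\label{C}
The halting problem inverts every one-way function.
\end{main}

Our starting point is the injection in \cite[\S3.3]{BZ}. It is defined on the subsets of a c.e.\ set, and reports bit $n$ of its input when $n$ is enumerated. That domain is null. We give the bits small biases, so that the domain becomes large while the total cost of guessing bits early stays infinite. The analysis of guesses is a weighted form of the prediction argument in \cite[\S3.2]{BZhash}. The link between LR-hardness and sets of finite weight comes from Kjos-Hanssen, Miller and Solomon \cite{KMS}.

Theorems \ref{A}, \ref{B} and \ref{C} are proved in \S\ref{secinj}, \S\ref{secperm} and \S\ref{sechalt}. In \S\ref{secchain} we use Theorem \ref{A} to refute a statement about chains of random reals that Levin asked about in \cite{OP}.

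\section{Preliminaries}
We identify reals with subsets of $\Nat$. We write $x\restr_n$ for the $n$-bit prefix of $x$, $\prec$ for the prefix relation, and $\dbra{\sigma}$ for the class of reals extending the string $\sigma$. A class is \emph{positive} if it has positive measure.

\subsection{Computability and randomness}
\emph{Random} means Martin-L\"of random, \emph{2-random} means random relative to $\zj$, and $K^w$ is prefix-free complexity relative to $w$. Standard results that we quote by name are in \cite{DH}.

An oracle $w$ is \emph{LR-hard} if every $w$-random real is 2-random. Every $w\geq_T\zj$ is LR-hard, and no computable $w$ is. The LR-hard oracles are the almost everywhere dominating ones \cite{KH,KMS}, and some of them do not compute $\zj$ \cite{CGM}.

\subsection{One-way functions}
A \emph{representation} of a partial function $f$ on $\twome$ is a monotone map $\hat f$ on strings such that $f(x)$ is defined exactly when the strings $\hat f(x\restr_n)$ have unbounded length, and is then their limit. For functions of two reals we use pairs of strings of equal length. We write $f\leqT w$ if $f$ has a $w$-computable representation. The restriction of a partial computable function to a $\Pi^0_2$ class is partial computable \cite[Proposition 2.1]{BWZ}.

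\begin{defi}
Let $L_f(g):=\{(y,r): f(g(y,r))=y\}$. An oracle $w$ \emph{inverts} $f$ if $L_f(g)$ is positive for some partial $g\leqT w$. A partial computable $f$ is
\begin{itemize}
\item \emph{random-preserving} if $f(x)$ is random for each random $x\in\dom f$
\item \emph{one-way} if it is random-preserving, its domain is positive, and no computable oracle inverts it.
\end{itemize}
\end{defi}

We use four known facts.
\begin{enumerate}[(F1)]
\item If $F$ is computable with clopen domain and $\mu(F\inv(B))=O(\mu(B))$ for Borel $B$, then $F$ is random-preserving. Indeed, preimages of Martin-L\"of tests are tests up to a shift of indices.
\item If $f$ is partial computable and random-preserving, then $f\inv(N)$ is null for each null $N$. Indeed, for some $z$ the class $N$ has no $z$-random member, and a random real computed by a $z$-random is $z$-random \cite[Theorem 4.3]{MY}.
\item There is a total computable measure-preserving function such that every oracle that inverts it computes $\zj$ \cite[\S3.2]{BZ}.
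\item Every LR-hard oracle inverts every random-preserving partial computable injection with positive domain \cite[Theorem 5.3]{BZhash}.
\end{enumerate}

\section{One-way injections}\label{secinj}
We first construct a one-way injection between two spaces of biased bits, and then move it to the uniform measure.

\subsection{Shuffles of biased bits}
A \emph{bias} is a computable $q:\Nat\to\mathbb{Q}\cap(0,1/2]$ with $\sum_n q(n)=\infty$. Let
\begin{itemize}
\item $q(J):=\sum_{n\in J}q(n)$ be the \emph{weight} of $J\subseteq\Nat$
\item $\mu_q$ be the product measure under which $x(n)=1$ has probability $q(n)$.
\end{itemize}
Then $\mu_q$ is computable, atomless and positive on cylinders. For a computable injection $p:\Nat\to\Nat$ let
\[
S_p(x):=x\circ p,\qquad I_p:=\Nat-p(\Nat),\qquad D_p:=\{x: x\subseteq p(\Nat)\}.
\]

\begin{lem}\label{shuffle}
If $q$ is a bias and $q(I_p)<1$ then $q\circ p$ is a bias and
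\begin{enumerate}[(i)]
\item $S_p$ is total computable and $\mu_q(S_p\inv(B))=\mu_{q\circ p}(B)$ for Borel $B$
\item $D_p$ is a $\Pi^0_2$ class which $S_p$ maps bijectively onto $\twome$, with a $\zj$-computable inverse
\item $(1-q(I_p))\,\mu_{q\circ p}(S_p(B))\leq\mu_q(B)\leq\mu_{q\circ p}(S_p(B))$ for Borel $B\subseteq D_p$.
\end{enumerate}
\end{lem}
\begin{proof}
The range of $p$ has infinite weight, so $q\circ p$ is a bias, and (i) is immediate. Membership in $D_p$ says that $\forall n\,(x(n)=1\to\exists i\ p(i)=n)$, and the inverse in (ii) is $y\mapsto\{p(i): y(i)=1\}$.

For (iii), write $B=D_p\cap S_p\inv(S_p(B))$. These two events depend on disjoint sets of bits, so $\mu_q(B)=\mu_q(D_p)\,\mu_{q\circ p}(S_p(B))$. Also $\mu_q(D_p)\geq 1-q(I_p)$.
\end{proof}

An inversion of $S_p$ has to decide bit $n$ without knowing whether $n$ will later appear in the range of $p$. If $n$ does appear, the decision is wrong with probability at least $q(n)$. So only a finite weight of such risks can be taken.

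\begin{lem}\label{guess}
Let $q$ be a bias with $q(I_p)<1$ and let $\PP:=\mu_{q\circ p}\times\mu$. If $g\leqT w$ and $\PP(L_{S_p}(g))>0$, then $I_p$ is contained in a $w$-c.e.\ set of finite weight.
\end{lem}
\begin{proof}
Let $L:=L_{S_p}(g)$ and $\xi_i:=\hat g(y\restr_i,r\restr_i)$, where $\hat g\leqT w$ represents $g$. Say that $g$ \emph{guesses at $i$} if $|\xi_i|>p(i)$, and that the guess is \emph{right} if $\xi_i(p(i))=y(i)$. On $L$ all guesses are right.

Let $B_i$ be the event that $g$ guesses at $i$ and all its earlier guesses are right. Both $B_i$ and $\xi_i$ are determined by $y\restr_i,r\restr_i$. The bit $y(i)$ is independent of these, and takes each value with probability at least $q(p(i))$. So the first wrong guess occurs at $i$ with probability at least $q(p(i))\PP(B_i)$. These events are disjoint, hence
\begin{equation}\label{budget}
\sum_i q(p(i))\,\PP(B_i)\leq 1.
\end{equation}
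Consider the following set, which is c.e.\ in $w\oplus y\oplus r$ uniformly:
\[
J(y,r):=\{n:\exists s\ (|\xi_s|>n\ \wedge\ n\notin\{p(0),\dots,p(s-1)\})\}.
\]
If $(y,r)\in L$ then
\begin{itemize}
\item $I_p\subseteq J(y,r)$, because $|\xi_s|\to\infty$
\item $p(i)\in J(y,r)$ implies $(y,r)\in B_i$, because any witness $s$ is at most $i$.
\end{itemize}
By \eqref{budget} we get $\int_L q(J(y,r))\,d\PP\leq q(I_p)+1$. So there are an integer $M$ and a rational $\delta>0$ with
\begin{equation}\label{cap}
\PP(\{(y,r)\in L: q(J(y,r))\leq M\})>\delta.
\end{equation}
Define $J_M(y,r)$ by enumerating $J(y,r)$ and stopping just before the weight would exceed $M$. The events $n\in J_M(y,r)$ are uniformly $\Sigma^0_1(w)$ and $\PP$ is computable, so
\[
J^*:=\{n:\PP(n\in J_M(y,r))>\delta\}
\]
is $w$-c.e. It contains $I_p$ by \eqref{cap}, and $\delta\,q(J^*)\leq\int q(J_M(y,r))\,d\PP\leq M$.
\end{proof}

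Next we choose the bias and the injection so that such a cover is hard to enumerate.

\begin{lem}\label{universal}
For each $\delta>0$ there are a bias $q$ and a computable injection $a$ such that $q(I_a)<\delta$, and $w$ is LR-hard whenever $I_a$ is contained in a $w$-c.e.\ set of finite weight.
\end{lem}
\begin{proof}
The set $R:=\{(\sigma,k):K^{\zj}(\sigma)\leq k\}$ is $\Sigma^0_2$, and $\sum_{(\sigma,k)\in R}2^{-k}\leq 2$. Fix uniformly c.e.\ sets $W_{\sigma,k}$ which are finite exactly when $(\sigma,k)\in R$. Identify $\Nat$ computably with the set of triples $(\sigma,k,t)$ and let
\[
I:=\{(\sigma,k,t): t\text{ is the least stage with }W_{\sigma,k}[t]=W_{\sigma,k}\}.
\]
The complement of $I$ is c.e.\ and infinite. Let $a$ enumerate it without repetitions, so $I_a=I$. Fix $d\geq1$ with $2^{1-d}<\delta$ and set $q(\sigma,k,t):=2^{-k-d}$, which is a bias. Each pair in $R$ extends to exactly one triple in $I$, and no other pair extends to any. So $q(I)<\delta$.

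Suppose that $J\supseteq I$ is $w$-c.e.\ with $q(J)<\infty$. The pairs $(\sigma,k)$ that occur in $J$ form a $w$-c.e.\ superset of $R$ over which $\sum 2^{-k}$ converges. The Kraft--Chaitin theorem gives $K^w(\sigma)\leq K^{\zj}(\sigma)+O(1)$. By the Levin--Schnorr theorem, every $w$-random is 2-random.
\end{proof}

\subsection{Construction for the uniform measure}
A back-and-forth argument changes the measure with small distortion.

\begin{lem}\label{homeo}
Given a bias $q$, a nonempty clopen $C$ and a rational $c>1$, we can effectively find a computable homeomorphism $h:\twome\to C$, with computable inverse, such that for all Borel $B$
\[
c\inv\mu(C)\,\mu_q(B)\ \leq\ \mu(h(B))\ \leq\ c\,\mu(C)\,\mu_q(B).
\]
\end{lem}
\begin{proof}
Call a pair of nonempty clopen sets $U\subseteq\twome$, $V\subseteq C$ \emph{balanced} if $\mu(V)/(\mu(C)\mu_q(U))$ lies strictly between $c\inv$ and $c$. The pair $(\twome,C)$ is balanced.

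Let $(U,V)$ be balanced and let $(U_i)$ be a finite partition of $U$ into nonempty clopen sets. We can cut $V$ into cylinders of arbitrarily small measure, and group them into sets $V_i$ with $\mu(V_i)/\mu(V)$ arbitrarily close to $\mu_q(U_i)/\mu_q(U)$. So there is a clopen partition $(V_i)$ of $V$ with every $(U_i,V_i)$ balanced, and we can find one by search. Since $\mu_q$ is atomless, the same holds with the two sides exchanged.

Start with $(\twome,C)$. At step $s$ refine the current pairs so that each left component lies in a cylinder of length $s$, and then so that each right component does. These matched partitions define $h$ and $h\inv$. Every clopen $B$ is a union of left components at some step. So the inequalities hold for clopen sets, and hence for Borel sets.
\end{proof}

The following implies Theorem \ref{A}.

\begin{thm}\label{inj}
For each $\eps\in(0,1)$ there are a total computable measure-preserving $F$ and a $\Pi^0_2$ class $D$ with $\mu(D)>1-\eps$ such that
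\begin{enumerate}[(i)]
\item the restriction $f$ of $F$ to $D$ is a bijection onto $\twome$, and $f\inv\leqT\zj$
\item $(1-\eps)\,\mu(f(B))\leq\mu(B)\leq\mu(f(B))$ for Borel $B\subseteq D$
\item $w$ inverts $F$ $\iff$ $w$ inverts $f$ $\iff$ $w$ is LR-hard.
\end{enumerate}
In particular $F$ and $f$ are one-way.
\end{thm}
\begin{proof}
Fix $\theta=2^{-k}$ with $3\theta<\eps$ and a rational $c>1$ with $c^2(1-\theta)<1$. Let
\begin{itemize}
\item $q,a$ be given by Lemma \ref{universal} with $q(I_a)<\theta$
\item $C:=\twome-\dbra{0^k}$, so $\mu(C)=1-\theta$
\item $h_0:\twome\to C$ and $h_1:\twome\to\twome$ be given by Lemma \ref{homeo} for the biases $q$ and $q\circ a$ respectively.
\end{itemize}
Define $F_0:=h_1\circ S_a\circ h_0\inv$ on $C$, let $D:=h_0(D_a)$, and let $f$ be the restriction of $F_0$ to $D$. By Lemma \ref{shuffle}, $D$ is $\Pi^0_2$ and (i) holds. Lemmas \ref{shuffle} and \ref{homeo} give, for Borel sets $B$,
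\begin{align}
\mu(F_0\inv(B))&\leq c^2(1-\theta)\,\mu(B),\label{upper}\\
\mu(B)&\geq c^{-2}(1-\theta)^2\mu(f(B))\geq(1-\theta)^3\mu(f(B))\quad\text{if }B\subseteq D.\notag
\end{align}
These imply (ii), and the case $B=D$ shows that $\mu(D)>1-\eps$.

\textbf{Extension to a measure-preserving map.}
We use $\dbra{0^k}$ to supply the measure that is missing in \eqref{upper}. Let
\[
\eta(B):=\big(\mu(B)-\mu(F_0\inv(B))\big)/\theta.
\]
This is a probability measure with $\gamma\mu\leq\eta\leq\mu/\theta$ for some $\gamma>0$. The sets $F_0\inv(\dbra{\tau})$ are clopen and computable from $\tau$, so each $\eta(\dbra{\tau})$ is a dyadic rational that we can compute exactly.

Hence there are uniformly computable clopen lexicographic intervals $Z_\tau$ with $\mu(Z_\tau)=\eta(\dbra{\tau})$, where $Z_\tau$ is split into a left part $Z_{\tau0}$ and a right part $Z_{\tau1}$. Let $m(z)$ be the real $y$ with $z\in\bigcap_n Z_{y\restr_n}$. Then $m$ is total computable and maps $\mu$ to $\eta$. Its fibres are null lexicographic intervals, so
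\begin{equation}\label{fibre}
m\inv(m(z))=\{z\}\quad\text{unless $z$ is eventually constant.}
\end{equation}
Let $F_1$ be the function of (F3). Set $F:=F_0$ on $C$ and $F(0^kx):=m(F_1(x))$. Then $F$ is total computable and
\[
\mu(F\inv(B))=\mu(F_0\inv(B))+\theta\,\eta(B)=\mu(B).
\]
By (F1), $F$ and its restriction $f$ are random-preserving.

\textbf{Hardness.}
Every LR-hard oracle inverts $f$ by (F4), and every oracle that inverts $f$ inverts $F$. It remains to show that $w$ is LR-hard if $L_F(g)$ is positive for some $g\leqT w$. There is a positive $L\subseteq L_F(g)$ such that $g$ maps $L$ into $C$ or into $\dbra{0^k}$.

In the first case let $g_0(v,r):=h_0\inv(g(h_1(v),r))$. Then $S_a(g_0(v,r))=v$ whenever $(h_1(v),r)\in L$, and these pairs have positive $(\mu_{q\circ a}\times\mu)$-measure. By Lemmas \ref{guess} and \ref{universal}, $w$ is LR-hard.

In the second case let $g_1(z,r)$ be $g(m(z),r)$ without its first $k$ bits. The pairs $(z,r)$ with $(m(z),r)\in L$ have measure $(\eta\times\mu)(L)>0$. By \eqref{fibre}, almost all of them satisfy $F_1(g_1(z,r))=z$. So $w$ inverts $F_1$, hence it computes $\zj$ and is LR-hard.
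\end{proof}

\subsection{Chains of random reals}\label{secchain}
For a real $\alpha$ and $i\geq1$, let $\alpha^{(i)}$ be $\alpha$ with the bits at positions divisible by $2^i$ deleted. Let $[\alpha]$ be the Turing ideal generated by the $\alpha^{(i)}$. Levin \cite[Problem 1.2]{OP} asked whether for every class $X$ of measure 1 there is a class $Y$ of measure 1 such that each increasing Turing chain in $Y$ generates $[\alpha]$ for some $\alpha\in X$.

As a route to a negative answer, it is suggested in \cite{OP} that a one-way injection be used to get a chain of 2-randoms with the same jump. We can now carry this out.

\begin{coro}
Every 2-random $x_0$ begins a chain $x_0<_Tx_1<_T\cdots$ of 2-randoms with $x_i'\equiv_Tx_0'$ for all $i$. Every class $Y$ of measure 1 contains such a chain, and no such chain generates $[\alpha]$ for a 2-random $\alpha$.
\end{coro}
\begin{proof}
Take $f$ from Theorem \ref{inj} with $\eps=1/2$ and let $x_{i+1}:=f\inv(x_i)$. The map $f\inv$ is total and $\zj$-computable, and the preimage of a Borel set $B$ under it has measure at most $2\mu(B)$. So it preserves 2-randomness, and for almost every $x_0$ all $x_i$ lie in $Y$.

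For each Turing functional $\Phi$ the $\Pi^0_2$ class $\{y:f(\Phi(y))=y\}$ is null, so it has no 2-random member. Hence $x_i<_Tx_{i+1}\leqT x_0\oplus\zj$. Since 2-randoms satisfy $x'\equiv_Tx\oplus\zj$ (see \cite[\S8.14]{DH}), all the jumps agree.

Suppose that such a chain generates $[\alpha]$. Then $x_0\leqT\alpha^{(i)}$ for some $i$, and
\[
\alpha^{(i+1)}\leqT x_0'\equiv_T x_0\oplus\zj\leqT\alpha^{(i)}\oplus\zj.
\]
If $\alpha$ were 2-random, van Lambalgen's theorem would make the bits added in passing from $\alpha^{(i)}$ to $\alpha^{(i+1)}$ random relative to $\alpha^{(i)}\oplus\zj$. This is a contradiction.
\end{proof}

So Levin's question has a negative answer, with $X$ the class of 2-randoms. Problems 1.3 and 1.4(1) of \cite{OP}, which ask for 2-randoms with these properties, have positive answers.

\section{One-way permutations}\label{secperm}
In \S\ref{secbuild} we construct the permutations of Theorem \ref{B}, and in \S\ref{seclimit} we prove its negative part.

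\subsection{Construction of a one-way permutation}\label{secbuild}
We use one copy of $S_a$ for each integer. Each application of the permutation uses the next copy.

\begin{thm}\label{perm}
For each $\eps>0$ there is a one-way $f$ which permutes its domain $D$, such that $D$ is $\Pi^0_2$, $\mu(D)>1-\eps$ and
\[
(1+\eps)\inv\mu(B)\leq\mu(f(B))\leq(1+\eps)\,\mu(B)\quad\text{for Borel }B\subseteq D.
\]
The oracles that invert $f$ are exactly the LR-hard ones.
\end{thm}
\begin{proof}
Fix a small rational $\delta>0$ and let $c:=1+\delta$. Take $q,a$ from Lemma \ref{universal} with $q(I_a)<\delta$. Index the bits of a real computably by $\Int\times\Nat$, and for $k\in\Int$ let
\[
q_k(j,n):=\begin{cases}2^{-|j|}q(a(n))&\text{if }j<k\\ 2^{-|j|}q(n)&\text{if }j\geq k\end{cases}
\qquad
p_k(j,n):=\begin{cases}(k,a(n))&\text{if }j=k\\ (j,n)&\text{if }j\neq k.\end{cases}
\]
Let $P_k$ be the class of $x$ with $x(j,n)=0$ for all $j\geq k$ and $n\in I_a$. Then
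\begin{itemize}
\item the $q_k$ are uniformly computable biases and $q_k\circ p_k=q_{k+1}$
\item $I_{p_k}=\{k\}\times I_a$ has $q_k$-weight less than $\delta$
\item the $P_k$ are uniformly $\Pi^0_2$ and $\mu_{q_k}(P_k)\geq1-3\delta$
\item $P_k\subseteq D_{p_k}$, and $S_{p_k}$ maps $P_k$ bijectively onto $P_{k+1}$.
\end{itemize}
Choose a computable family $(C_k)_{k\in\Int}$ of disjoint nonempty clopen sets with
\[
\sum_k\mu(C_k)>1-\delta\qquad\text{and}\qquad c\inv<\mu(C_k)/\mu(C_{k+1})<c.
\]
For example, fix a rational $\beta\in(c\inv,1)$ and let $\mu(C_k)$ be a dyadic approximation from below to $\beta^{|k|}(1-\beta)/(1+\beta)$ with small relative error.

Let $h_k:\twome\to C_k$ be given by Lemma \ref{homeo} for $q_k$, and set
\[
F_k:=h_{k+1}\circ S_{p_k}\circ h_k\inv,\qquad D:=\bigcup_k h_k(P_k).
\]
The class $D$ is $\Pi^0_2$, since $x\in D$ exactly when $x\in\bigcup_kC_k$ and $h_k\inv(x)\in P_k$ for every $k$ with $x\in C_k$. Let $f$ agree with $F_k$ on $h_k(P_k)$. Then $f$ is partial computable and maps $h_k(P_k)$ bijectively onto $h_{k+1}(P_{k+1})$, so it permutes $D$.

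By Lemmas \ref{shuffle} and \ref{homeo} we have $\mu(C_k-D)\leq3c\delta\,\mu(C_k)$ and
\[
c^{-3}\mu(B)\leq\mu(f(B))\leq c^3(1-\delta)\inv\mu(B)\quad\text{for Borel }B\subseteq h_k(P_k).
\]
For small $\delta$ these give the stated bounds. The same lemmas give $\mu(F_k\inv(B))\leq c^3\mu(B)$ for all Borel $B$, so $f$ is random-preserving by (F1).

Every LR-hard oracle inverts $f$ by (F4). Conversely, let $g\leqT w$ with $L_f(g)$ positive. For some $k$ the pairs $(y,r)\in L_f(g)$ with $y\in C_{k+1}$ form a positive class, and $g$ maps them into $C_k$. Apply Lemma \ref{guess} to $q_k$, $p_k$ and the map $(v,r)\mapsto h_k\inv(g(h_{k+1}(v),r))$. We get a $w$-c.e.\ set $J\supseteq\{k\}\times I_a$ of finite $q_k$-weight. Then $\{n:(k,n)\in J\}$ contains $I_a$ and has finite $q$-weight, so $w$ is LR-hard.
\end{proof}

\subsection{Injections that can be inverted}\label{seclimit}
Total computable injections have computable inverses by compactness \cite[\S3.3]{BZ}. For a partial injection, the difficulty is that a computation which has not yet converged may later refute a proposed inverse. Under either hypothesis below we can certify that few such computations matter.

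\begin{thm}\label{invertible}
Let $f$ be partial computable and injective on a Borel class $E\subseteq\dom f$. Suppose that one of the following holds:
\begin{enumerate}[(a)]
\item $\mu(E)=1$
\item $f(E)\subseteq E$ and $\mu(E\cap f\inv(B))\leq\mu(B)$ for all Borel $B$.
\end{enumerate}
Then $x\leqT f(x)$ for almost every $x\in E$.
\end{thm}
\begin{proof}
In case (a) call only $\twome$ \emph{admissible}, and in case (b) call every clopen set admissible. For admissible $C$ we have
\begin{equation}\label{conserve}
\mu(E\cap f\inv(C))=\mu(E\cap C).
\end{equation}
This is trivial in case (a). In case (b), $f(E)\subseteq E$ gives
\[
\mu(E\cap f\inv(C))=\mu(E\cap f\inv(E\cap C))\leq\mu(E\cap C).
\]
The same inequality holds for the complement of $C$, and the two add up to an equality. So both are equalities.

Fix a computable representation $\hat f$. An \emph{$n$-certificate} is a pair $V_0,V_1$ of disjoint clopen sets whose union $C$ is admissible and satisfies $\mu(C-G)<4^{-n}$, where
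\[
G:=\{x\in C:\exists\sigma\prec x,\ \dbra{\hat f(\sigma)}\subseteq V_{x(n)}\}.
\]
We call $C$ its \emph{scope}. Since $G$ is $\Sigma^0_1$, the $n$-certificates can be enumerated uniformly in $n$.

\textbf{Certificates make few errors.}
Every $n$-certificate satisfies
\begin{equation}\label{sound}
\mu(\{x\in E:f(x)\in V_{1-x(n)}\})<4^{-n}.
\end{equation}
Indeed, this class and $E\cap G$ are disjoint subsets of $E\cap f\inv(C)$. By \eqref{conserve} its measure is at most $\mu(E\cap C)-\mu(E\cap G)\leq\mu(C-G)$.

\textbf{Some certificate covers most of $E$.}
Take a compact $Q\subseteq E$ with $\mu(E-Q)<4^{-n}/2$, and let $Q_i:=\{x\in Q:x(n)=i\}$. The sets $f(Q_0),f(Q_1)$ are compact and disjoint, so there is a clopen $V\supseteq f(Q_1)$ that misses $f(Q_0)$.

There is also an admissible $C^*\supseteq Q\cup f(Q)$ with $\mu(C^*-E)<4^{-n}/2$. This is clear in case (a), and in case (b) it holds because $Q\cup f(Q)$ is a compact subset of $E$. For $V_0:=C^*-V$ and $V_1:=C^*\cap V$ we have $Q\subseteq G$ and $\mu(C^*-Q)<4^{-n}$. So this pair is an $n$-certificate with scope $C^*$, and $\mu(E-C^*)<4^{-n}$.

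\textbf{The inversion.}
Enumerate the $n$-certificates. Accept one if its scope adds measure at least $2^{-n}$ to the union of the scopes accepted so far. At most $2^n$ are accepted, and the union $U$ of their scopes is admissible. Whether or not the certificate above is accepted, $\mu(C^*-U)<2^{-n}$. By \eqref{conserve},
\[
\mu(E-f\inv(U))=\mu(E-U)<2\cdot2^{-n}.
\]
Given $y$, wait for the first accepted $n$-certificate whose scope contains $y$, and let $\Psi(y;n)$ be the $i$ with $y\in V_i$. By \eqref{sound}, the $x\in E$ for which $\Psi(f(x);n)$ is undefined or differs from $x(n)$ have measure at most
\[
2\cdot2^{-n}+2^n\cdot4^{-n}=3\cdot2^{-n}.
\]
By the Borel--Cantelli lemma, for almost every $x\in E$ we have $\Psi(f(x);n)=x(n)$ for all but finitely many $n$. So $x\leqT f(x)$.
\end{proof}

\begin{coro}
If $f,E$ are as in Theorem \ref{invertible} and $\mu(E)>0$, then $f$ is not one-way.
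\end{coro}
\begin{proof}
By countable additivity there is a Turing functional $\Phi$ with $\Phi(f(x))=x$ on a positive class. So $\{y:f(\Phi(y))=y\}$ has a positive preimage under $f$. If $f$ is random-preserving then this class is itself positive by (F2), so $f$ has a computable inversion on a positive class.
\end{proof}

Together with Theorem \ref{perm}, this proves Theorem \ref{B}.

\section{Inversion with the halting problem}\label{sechalt}
We would like to sample $x$ from its conditional distribution given $f(x)$. Conditioning costs one jump (compare \cite{AFR}), and partiality appears to cost another. We avoid the second by extending $f$ to a total random map of low degree.

\begin{thm}\label{halting}
If $f$ is partial computable and random-preserving with positive domain, then $\zj$ inverts $f$.
\end{thm}
\begin{proof}
Consider the probability measures $\pi$ on $\twome\times\twome$ with first marginal $\mu$ such that
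\begin{equation}\label{support}
\pi(\dbra{\sigma}\times\dbra{\tau})=0\quad\text{whenever $\hat f(\sigma)$ and $\tau$ are incomparable.}
\end{equation}
One example is the joint distribution of $x$ and the output of $\hat f$ along $x$, padded with zeros if it is finite.

These measures are the solutions of a computable list of finite linear equations in the numbers $\pi(\dbra{\sigma}\times\dbra{\tau})\in[0,1]$. So the reals whose columns are binary expansions of a solution form a nonempty $\Pi^0_1$ class. By the low basis theorem \cite{JS}, we may fix such a $\pi$ which is computable from some $z$ with $z'\leqT\zj$.

Let $\lambda$ be the second marginal of $\pi$, and let $\pi_y$ be the conditional distribution of $x$ given $y$. By \eqref{support}, $\pi$-almost every $(x,y)$ with $x\in\dom f$ has $y=f(x)$. So for Borel $B$,
\begin{equation}\label{disint}
\mu(f\inv(B))=\int_B\pi_y(f\inv(y))\,d\lambda(y).
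\end{equation}
For each $\sigma$, the bounded martingale
\[
M_n(\sigma,y):=\pi(\dbra{\sigma}\times\dbra{y\restr_n})\,/\,\lambda(\dbra{y\restr_n})
\]
is defined $\lambda$-almost everywhere and converges to $\pi_y(\dbra{\sigma})$ in $L^1(\lambda)$. For $\ell\geq n$ let
\[
\Delta_k(n,\ell):=\sum_{|\sigma|=k}\int|M_n(\sigma,y)-M_\ell(\sigma,y)|\,d\lambda(y).
\]
This is a finite sum of nonnegative terms, indexed by $\sigma$ and by the $\tau$ of length $\ell$ with $\lambda(\dbra{\tau})>0$. The latter condition is $z$-c.e., and each such term is $z$-computable. So $\Delta_k(n,\ell)$ is uniformly lower semicomputable in $z$. Hence $\zj$ can compute numbers $n_k$ with $\Delta_k(n_k,\ell)\leq4^{-k}$ for all $\ell\geq n_k$. It follows that
\[
e_k(y):=\sum_{|\sigma|=k}|M_{n_k}(\sigma,y)-\pi_y(\dbra{\sigma})|
\]
has $\lambda$-integral at most $4^{-k}$. By Markov's inequality and the Borel--Cantelli lemma, $\lambda$-almost every $y$ belongs to one of the classes
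\[
Y_j:=\{y:\forall k\geq j,\ e_k(y)\leq2^{-k}\}.
\]
Fix $j$. For $y\in Y_j$, the measure $\pi_y$ is computable from $y\oplus\zj$ uniformly in $y$. Assign to the strings $\sigma$, in lexicographic order, nested subintervals of $[0,1]$ of length $\pi_y(\dbra{\sigma})$. Let $g_j(y,r)$ extend its current output by one bit, to $\sigma$, when $0.r$ is seen to lie in the interior of the interval of $\sigma$. Then $g_j\leqT\zj$, and for $y\in Y_j$ and uniform $r$ the real $g_j(y,r)$ has distribution $\pi_y$.

Let $Y^+:=\{y:\pi_y(f\inv(y))>0\}$. Since $\dom f$ is positive, \eqref{disint} gives a $j$ such that $f\inv(Y^+\cap Y_j)$ is positive. By (F2), $Y^+\cap Y_j$ is positive. For each $y$ in this class, $f(g_j(y,r))=y$ for a positive class of $r$. By Fubini's theorem, $L_f(g_j)$ is positive.
\end{proof}

This proves Theorem \ref{C}. Combining it with (F3), (F4) and Theorem \ref{inj} gives both thresholds.

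\begin{coro}
An oracle inverts all one-way functions if and only if it computes $\zj$. It inverts all one-way injections if and only if it is LR-hard.
\end{coro}

\section{Conclusion}
One-way functions on the reals can be bijections onto $\twome$, or permutations of their domain, and in both cases the domain can have measure arbitrarily close to 1. The price of injectivity is that the domain cannot have full measure, and that the greatest possible hardness drops from $\zj$ to LR-hardness.

The permutation of Theorem \ref{perm} is not recurrent: each orbit visits each $C_k$ exactly once. Theorem \ref{invertible} rules out the simplest source of recurrence, namely preservation of $\mu$. We leave open whether a one-way permutation can be conservative, that is, have no wandering class of positive measure.

\begin{thebibliography}{99}
\bibitem{AFR} N.~L. Ackerman, C.~E. Freer and D.~M. Roy. On computability and disintegration. \emph{Math. Structures Comput. Sci.} 27, 2017.

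\bibitem{OP} G.~Barmpalias, S.~Gao, J.~He, T.~Kihara, A.~Nies, T.~Slaman, C.-M. Tran, D.~Turetsky, P.~Welch, L.~Yu and H.~Zhang. Open problems in mathematical logic. arXiv:2608.26628, 2026.

\bibitem{BWZ} G.~Barmpalias, M.~Wang and X.~Zhang. Complexity of inversion of functions on the reals. arXiv:2412.07592, 2024.

\bibitem{BZ} G.~Barmpalias and X.~Zhang. Computable one-way functions on the reals. arXiv:2406.15817, 2024.

\bibitem{BZhash} G.~Barmpalias and X.~Zhang. Collision-resistant hash-shuffles on the reals. arXiv:2501.02604, 2025.

\bibitem{CGM} P.~Cholak, N.~Greenberg and J.~S. Miller. Uniform almost everywhere domination. \emph{J. Symbolic Logic} 71, 2006.

\bibitem{DH} R.~G. Downey and D.~R. Hirschfeldt. \emph{Algorithmic Randomness and Complexity}. Springer, 2010.

\bibitem{Gacs} P.~G\'acs. A (partially) computable map over infinite sequences can be `one-way'. Privately circulated draft, 2024, as described in \cite{BZ}.

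\bibitem{JS} C.~G. Jockusch and R.~I. Soare. $\Pi^0_1$ classes and degrees of theories. \emph{Trans. Amer. Math. Soc.} 173, 1972.

\bibitem{KH} B.~Kjos-Hanssen. Low for random reals and positive-measure domination. \emph{Proc. Amer. Math. Soc.} 135, 2007.

\bibitem{KMS} B.~Kjos-Hanssen, J.~S. Miller and R.~Solomon. Lowness notions, measure and domination. \emph{J. London Math. Soc.} 85, 2012.

\bibitem{Levin} L.~A. Levin. Zermelo-Fraenkel axioms, internal classes, external sets. arXiv:2209.07497, 2022--2024.

\bibitem{MY} J.~S. Miller and L.~Yu. On initial segment complexity and degrees of randomness. \emph{Trans. Amer. Math. Soc.} 360, 2008.
\end{thebibliography}
\end{document}
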